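# A Faster Quantum Algorithm for Worst-Case Subset-Sum and Similar Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that solves every $n$-item instance of the subset-sum problem in time $O^*(2^{0.27375n})$. The best previous worst-case bound is $O^*(2^{2n/7})$, where $2/7=0.2857\ldots$, and it uses an exponentially large quantum memory. Our algorithm uses polynomially many qubits and classical tables that are read in superposition. It makes no assumption about the distribution of the subset sums. The same bound holds for maximum subset-sum and 0/1-knapsack, and equal subset-sum is solved in time $O^*(2^{0.4313n})$.

## I. INTRODUCTION

In the subset-sum problem, we are given integers $v_1,\dots,v_n$ and a target $W$, and we must find a subset with sum $W$ if one exists. The maximization version asks for the largest subset sum below $W$ and is a special case of 0/1-knapsack. The classical meet-in-the-middle algorithm takes time $O^*(2^{n/2})$ [1], where $O^*$ hides factors polynomial in the input length. Its exponent was lowered only recently, by Li and Ye [2] and, to $0.49$, in a preprint of OpenAI [3].

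Daskin [4] proposed a quantum heuristic for maximum subset-sum and knapsack, based on phase estimation and amplitude amplification. He argued that it may find the exact solution in polynomial time under two assumptions on the distribution of the subset sums. Without such assumptions, all known bounds are exponential. Grover search gives $O^*(2^{n/2})$, and combining it with a table gives $O^*(2^{n/3})$ [5, 6]. In 2026, Chukhin, Kulikov, Levitskii and Mihajlin [7] obtained $O^*(2^{2n/7})$, following Schrottenloher's work on random instances [8]. Exponents below $1/4$ are known for random instances [5, 9], but they do not apply in the worst case.

These algorithms also differ in the memory they need. The algorithm of Ref. [7] uses quantum random access to *quantum* memory (QRAQM). The weaker model, QRACM, allows only a *classical* table to be read in superposition. The best worst-case bound we know of in that model is $O^*(2^{n/3})$.

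We improve both bounds. Throughout, $h$ is the binary entropy function and logarithms are to base 2.

**Theorem 1.** *Fix an integer $d\ge2$ and a number $0<\alpha<1/2$ such that*
$$2h(\alpha)+\alpha+2\alpha\log(d-1)>\log d. \tag{1}$$
*There is a quantum algorithm that, given arbitrary integers $v_1,\dots,v_n,W$, runs in time $O^*(2^{(\log d+\alpha)n/4})$. If $\sum_i v_ix_i=W$ has a solution $x\in\{0,\dots,d-1\}^n$, it outputs one with probability at least $2/3$. It never outputs a non-solution. It uses polynomially many qubits and a QRACM whose size is bounded by the running time.*

**Corollary 2.** *In this model, subset-sum, maximum subset-sum and 0/1-knapsack can be solved exactly, with bounded error probability, in worst-case time $O^*(2^{0.27375n})\subseteq O^*(1.209^n)$. Equal subset-sum, which asks for two different subsets with the same sum, can be solved in time $O^*(2^{0.4313n})$.*

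The corollary covers the problems of Ref. [4] with neither of its assumptions, although the running time is exponential. For equal subset-sum, Ref. [7] implies the exponent $0.4529$, and Senge [10] claims $0.4384$ with QRAQM.

Our tables use the representation technique of Howgrave-Graham and Joux [11], with signed coefficients as in Ref. [12]. A subset is written as a nearby subset plus a sparse signed correction, and only one residue class of nearby subsets is stored. Representations of this kind appear in Refs. [2, 13].

The closest work is that of Baumann and Linnhoff-Popien [14]. They search such tables quantumly, one for each half of the items, and solve pigeonhole equal subset-sum modulo $q$ in time $O^*(q^{11/40})$. Their guarantee is that the procedure either recovers the desired subset or finds two subsets with the same sum. The second outcome solves their problem, but it does not solve subset-sum. The classical algorithm of Salas [13] likewise assumes distinct subset sums.

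Our contribution is a way to use these tables on arbitrary inputs with no loss in the exponent. Repeated sums cause two difficulties. First, they reduce the number of useful representations of a solution. We show that they reduce the number of correction values that must be tried by the same factor. Second, they can make the query for the solution far more expensive than an average query. We compensate by drawing expensive queries with proportionally larger probability.

Section II collects the tools. Section III gives the algorithm step by step, and Section IV bounds its complexity. We then treat knapsack and equal subset-sum, evaluate the exponents, and work through a small example.

## II. PRELIMINARIES

### A. Notation and Memory Model

All input integers have absolute value less than $2^b$, and "polynomial" means polynomial in $n$ and $b$. After appending a zero item if necessary, $n=2N$. Put $X=\{0,\dots,d-1\}^N$, and for $y\in\mathbb Z^N$ define
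$$\phi_1(y)=\sum_{i=1}^Nv_iy_i,\qquad \phi_2(y)=\sum_{i=1}^Nv_{N+i}\,y_i .$$
We seek $x_1,x_2\in X$ with $\phi_1(x_1)+\phi_2(x_2)=W$. When only one half is involved, we drop its subscript.

A QRACM holds a classical array $(t_j)$ and performs $|j\rangle|z\rangle\mapsto|j\rangle|z\oplus t_j\rangle$ at polynomial cost. The array does not change during a quantum computation. Running time counts gates, memory reads and all classical work, including the construction of the arrays.

### B. Hashing with Random Primes

**Lemma 3.** *There is an efficiently computable integer $\Lambda=O(n+b)$, with $\Lambda\ge1+N\log d$, that has the following property. For every integer $M\ge1$ and every integer $z$ with $0<|z|<dN2^b$, a uniformly random prime in $(M,2M]$ divides $z$ with probability at most $\Lambda/M$.*

*Proof.* By Chebyshev's estimates, the interval contains at least $c_0M/\log(M+1)$ primes for an absolute constant $c_0>0$. At most $\log|z|/\log(M+1)$ of them divide $z$. ∎

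The lemma applies to every nonzero difference $\phi(x)-\phi(x')$ with $x,x'\in X$.

### C. Amplitude Amplification

A *procedure* is a measurement-free circuit that uses its input register only as a control and starts with its other registers in $|0\rangle$. It writes a success flag and an output. Its probabilities are those of measuring these registers. By deferred measurement, procedures composed on fresh registers behave like composed randomized algorithms.

To choose an index from a range of size $R$, a procedure chooses uniformly from a range whose size is the least power of two that is at least $R$. It fails if the index is too large. Each valid index then has probability at least $1/(2R)$, and exactly $1/R$ if $R$ is a power of two.

We use amplitude amplification [15, 16] in the following form.

**Lemma 4.** *Let $\mathcal A$ be a procedure of cost $t$ on polynomially many qubits, and let $0<\varepsilon\le1$. There is a procedure $\mathrm{Amp}_\varepsilon(\mathcal A)$ of cost $O^*(t/\sqrt\varepsilon)$ such that, on every input:*

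1. *each of its successful outputs is a possible successful output of $\mathcal A$;*
2. *if $\mathcal A$ succeeds with probability at least $\varepsilon$, then it succeeds with probability at least $1/4$, and its output conditioned on success has the same distribution as that of $\mathcal A$.*

*Proof.* Let $\rho$ be the success probability of $\mathcal A$. Require in addition that a fair coin show 1, and write the new success probability as $\rho/2=\sin^2\theta$. Let $R$ be the least power of two with $R\ge1/\sqrt\varepsilon$. Choose $j\in\{0,\dots,R-1\}$ uniformly and apply $j$ Grover iterations.

The iterations only rescale the successful component of the state [16]. This gives the claims about outputs. By Lemma 2 of Ref. [15], the success probability is
$$\frac12-\frac{\sin4R\theta}{4R\sin2\theta}.$$
Since $\sin^22\theta=\rho(2-\rho)\ge\rho$, this is at least $1/4$ when $\rho\ge\varepsilon$. ∎

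## III. ALGORITHM

The algorithm searches for the sum of the first half of a solution, reduced modulo a number $P$ of size about $d^N$. To test a candidate residue $c$, it recovers a first half with residue $c$ and a second half with residue $W-c$. One *trial* has four steps:

1. List the sparse signed corrections.
2. For each half, generate a table of vectors from one residue class.
3. Choose a common modulus $P$ and sort the tables.
4. Search over $c\in\mathbb Z_P$ by amplitude amplification, recovering the two halves from the tables and checking their exact sum.

The first three steps are classical. For the analysis, fix any solution $(x_1^*,x_2^*)$.

### A. Encoding the Subsets with Sparse Corrections

Let $B_j=\binom Nj(d-1)^j$ be the size of a Hamming sphere of radius $j$ in $X$. Let $k$ be the least nonnegative integer with $2^kB_k^2\ge d^N$. The inequality fails at $0$ and holds at $N$, so $1\le k\le N$. Put
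$$B=B_k,\qquad T=\sqrt{2^kd^N}.$$
Since $B_k\le dN\,B_{k-1}$, the minimality of $k$ gives $2^kB^2\le2(dN)^2d^N$. Therefore
$$d^N/B\le T,\qquad 2^kB=O^*(T),\qquad B^2=O^*(d^N). \tag{2}$$

A *correction* is a vector in $\{-(d-1),\dots,d-1\}^N$ with exactly $k$ nonzero entries. The set $\mathcal E$ of corrections has size $2^kB$, and we list it explicitly. Every $x\in X$ has $B$ representations
$$x=u+e,\qquad u\in X,\quad e\in\mathcal E,$$
one for each $u$ at Hamming distance $k$ from $x$. For arbitrary $u$ and $e$, the vector $u+e$ may lie outside $X$.

### B. Generating the Tables

Put $m=\lceil40\Lambda d^N/B\rceil$, and let $A$ be the least power of two with $A\ge40\Lambda2^k$. Perform the following independently for each half.

* Choose $K$ uniformly among the powers of two in $[1,B]$. Let $D$ be the set of integers that occur as $\phi(e)$ for **at least $K$** corrections $e$. Thus
$$|D|\le2^kB/K. \tag{3}$$
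* Put $M=\lceil B/K\rceil$. Choose a uniform prime $p\in(M,2M]$ and a uniform residue $r\in\mathbb Z_p$.
* Draw $u_1,\dots,u_m$ independently and uniformly from
$$X_r=\{u\in X:\phi(u)\equiv r\pmod p\}.$$
If $X_r$ is empty, the trial fails.

The draws use dynamic programming, as in Ref. [6]. For each prefix length and each residue modulo $p$, count the prefixes whose weighted sum has that residue. This takes time $O^*(p)$. A uniform element of $X_r$ is then drawn from its last coordinate to its first, with probabilities proportional to these counts.

For an integer $c$, define
$$D(c)=\{\delta\in D:\delta\equiv c-r\pmod p\}.$$
We say that the table *covers* $x\in X$ if both of the following hold:

* **(C1)** Some $i$ satisfies $x-u_i\in\mathcal E$ and $\phi(x-u_i)\in D$.
* **(C2)** $|D(\phi(x))|\le A$.

The parameter $K$ is a guess for how often sums repeat on the sphere around $x$. A large $K$ forces a small prime, but by Eq. (3) it shrinks the bound on $|D|$ by the same factor.

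**Lemma 5.** *For every input and every fixed $x\in X$, the table covers $x$ with probability at least $1/(40\Lambda^2)$.*

*Proof.* Partition the sphere of radius $k$ around $x$ into groups with the same value of $\phi$. There are at most $\Lambda$ choices of $K$. For one of them, the groups with sizes in $[K,2K)$ together contain at least $B/\Lambda$ points. This $K$ is chosen with probability at least $1/\Lambda$, and we condition on it.

Let $G$ be the set of values of these groups, and put $g=|G|$. Since $M\le2B/K$,
$$g\ge\frac{B}{2K\Lambda}\ge\frac{M}{4\Lambda}.$$

We next use a standard collision count (see, e.g., Ref. [17]). Let $C_p$ be the number of ordered pairs in $G$ that are congruent modulo $p$. By Lemma 3,
$$\mathbb E[C_p]\le g+\frac{g^2\Lambda}{M}\le\frac{5\Lambda g^2}{M}.$$
By Cauchy–Schwarz, $G$ meets at least $g^2/C_p$ residue classes. By Jensen's inequality, the expected number of classes it meets is at least $M/(5\Lambda)$. Since $p\le2M$, some $\sigma\in G$ satisfies $\sigma\equiv r\pmod p$ with probability at least $1/(10\Lambda)$.

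For fixed $p$ and uniform $r$, the mean of $|X_r|$ is $d^N/p$. The mean of $|D(\phi(x))|$ is $|D|/p\le2^k$. By Markov's inequality, each of the bounds
$$|X_r|\le40\Lambda d^N/p,\qquad |D(\phi(x))|\le A$$
fails with probability at most $1/(40\Lambda)$. Hence, with probability at least $1/(20\Lambda)$, both bounds hold and a value $\sigma$ as above exists. In particular, (C2) holds.

Condition on such $p$ and $r$. The group with value $\sigma$ lies in $X_r$, and each draw belongs to it with probability at least
$$\frac{K}{|X_r|}\ge\frac{Kp}{40\Lambda d^N}\ge\frac{B}{40\Lambda d^N}\ge\frac1m .$$
Some $u_i$ therefore belongs to the group with probability greater than $1/2$. As $u$ ranges over the group, the vectors $x-u$ are at least $K$ different corrections, all of value $\phi(x)-\sigma$. This value is thus in $D$, and (C1) holds. Multiplying $1/\Lambda$, $1/(20\Lambda)$ and $1/2$ proves the lemma. ∎

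### C. Eliminating False Matches

Let $M_1,p_1$ and $M_2,p_2$ be the parameters of the two tables. Put
$$M_0=\left\lceil\frac{6400\Lambda^7d^N}{M_1M_2}\right\rceil,$$
choose a uniform prime $p_0\in(M_0,2M_0]$, and set
$$P=p_0p_1p_2,\qquad Z=PA.$$
The primes need not be distinct. We have $M_1M_2\le B^2$, so Eq. (2) gives $6400\Lambda^7d^N\le P=O^*(d^N)$. Also $m|\mathcal E|\le41\Lambda2^kd^N$, because $B\le d^N$. Consequently,
$$m|\mathcal E|\le Z=O^*(T^2). \tag{4}$$

Call the classical choices *good* if, for both $s=1$ and $s=2$, table $s$ covers $x_s^*$ and
$$x\in X,\quad\phi_s(x)\equiv\phi_s(x_s^*)\pmod P\quad\Longrightarrow\quad\phi_s(x)=\phi_s(x_s^*). \tag{5}$$

**Lemma 6.** *The classical choices are good with probability at least $1/(3200\Lambda^4)$.*

*Proof.* By independence and Lemma 5, both tables cover their halves with probability at least $1/(1600\Lambda^4)$.

Given the two choices of $K$, the three primes are independent. If $P$ divides a nonzero difference $\phi_s(x)-\phi_s(x_s^*)$, then each of the primes divides it. By Lemma 3, this has probability at most
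$$\frac{\Lambda^3}{M_0M_1M_2}\le\frac1{6400\Lambda^4d^N}.$$
There are at most $2d^N$ such differences, so Eq. (5) fails with probability at most $1/(3200\Lambda^4)$. Subtracting proves the lemma. ∎

For each half, we place three arrays in the QRACM: the vectors $u_i$ sorted by $\phi(u_i)\bmod P$, the corrections sorted by $\phi(e)$, and the set $D$ sorted by residue modulo $p$.

### D. Recovering a Subset from Its Residue

Consider one half and a residue $c\in\mathbb Z_P$. The set $D(c)$ is well defined because $p$ divides $P$. Define the *load* of $c$ by
$$\lambda(c)=\bigl|\{(i,e):1\le i\le m,\ e\in\mathcal E,\ \phi(u_i+e)\equiv c\pmod P\}\bigr|.$$
The load includes pairs with $u_i+e\notin X$, and it can be much larger than $A$. The algorithm does not compute it.

For $\delta\in D(c)$, define the *block*
$$F(c,\delta)=\{i:\phi(u_i)\equiv c-\delta\pmod P\}\times\{e\in\mathcal E:\phi(e)=\delta\}.$$
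For fixed $c$, the blocks are disjoint and their pairs are counted in the load. Thus
$$\sum_{\delta\in D(c)}|F(c,\delta)|\le\lambda(c). \tag{6}$$

The set $D(c)$ and both factors of a block are intervals in the sorted arrays. Binary search therefore computes the size, or the $j$th element, of $D(c)$ or $F(c,\delta)$ in polynomial time.

**Lemma 7.** *For each power of two $Q$ with $A\le Q\le2Z$, there is a procedure $\mathrm{Recover}_Q(c)$ of cost $O^*(\sqrt Q)$. Each of its successful outputs is a vector $x\in X$ with $\phi(x)\equiv c\pmod P$. If the table covers some such vector and $\lambda(c)\le Q$, it succeeds with probability at least $1/4$.*

*Proof.* For powers of two $J,H\ge1$ with $H\le A$ and $JH\le Q$, define two procedures of polynomial cost.

* $\mathrm{Pick}$ chooses $j\in\{1,\dots,A\}$ uniformly. It succeeds if $D(c)$ has a $j$th element $\delta$ and $J\le|F(c,\delta)|<2J$. It then outputs $\delta$.
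* $\mathrm{Scan}$, given $\delta$, chooses $j\in\{1,\dots,2J\}$ uniformly. It succeeds if $F(c,\delta)$ has a $j$th element $(i,e)$ and $u_i+e\in X$. It then outputs $u_i+e$.

Let $\mathcal B_{J,H}$ run $\mathrm{Amp}_{H/A}(\mathrm{Pick})$ and, on success, pass the output to $\mathrm{Amp}_{1/(2J)}(\mathrm{Scan})$. The procedure $\mathrm{Recover}_Q$ runs $\mathrm{Amp}_{1/(32H)}(\mathcal B_{J,H})$ for each of the polynomially many pairs $(J,H)$ and returns the first successful output. Each pair costs
$$O^*\!\left(\sqrt H\left(\sqrt{A/H}+\sqrt J\right)\right)=O^*\!\left(\sqrt A+\sqrt{JH}\right)=O^*(\sqrt Q).$$
By Lemma 4 and the definition of a block, every successful output lies in $X$ and has residue $c$.

Now suppose the table covers a vector $x$ of residue $c$ and $\lambda(c)\le Q$. Take $i$ from (C1), and put $e=x-u_i$ and $\delta^*=\phi(e)$. Since $\phi(u_i)\equiv r\pmod p$, we have $\delta^*\in D(c)$. Moreover, $(i,e)\in F(c,\delta^*)$.

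Choose $J$ with $J\le|F(c,\delta^*)|<2J$. Let $\ell\ge1$ be the number of $\delta\in D(c)$ whose blocks have sizes in this range, and choose $H$ with $H\le\ell<2H$. By (C2), $H\le|D(c)|\le A$. By Eq. (6), $JH\le Q$. So this pair is among those tried.

For this pair, $\mathrm{Pick}$ succeeds with probability $\ell/A\ge H/A$, and its output is uniform over $\ell$ values. Its amplified version outputs $\delta^*$ with probability at least $1/(4\ell)\ge1/(8H)$. On $\delta^*$, $\mathrm{Scan}$ succeeds with probability at least $1/(2J)$, so its amplified version succeeds with probability at least $1/4$. Hence $\mathcal B_{J,H}$ succeeds with probability at least $1/(32H)$, and Lemma 4 completes the proof. ∎

### E. Finding the Partial Sum with Its Subsets

Put $c^*=\phi_1(x_1^*)\bmod P$. If $c^*$ has a large load, a uniform search over residues is too slow, because every test must be given the time needed for $c^*$. We instead draw residues of large load more often. The resulting balance of costs is in the spirit of variable-time search [18].

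The procedure $\mathrm{Draw}$ acts as follows.

* With probability $1/2$, it chooses $c\in\mathbb Z_P$.
* With probability $1/4$, it chooses one of the $m|\mathcal E|$ pairs $(i,e)$ for the first half and sets $c=\phi_1(u_i+e)\bmod P$.
* With probability $1/4$, it chooses such a pair for the second half and sets $c=\bigl(W-\phi_2(u_i+e)\bigr)\bmod P$.

The choices are made as in Section II C, and $u_i+e$ is not required to lie in $X$. The cost is polynomial. By Eq. (4), every residue $c$ satisfies
$$\Pr[\mathrm{Draw}=c]\ge\frac1{4P}+\frac{\lambda_1(c)+\lambda_2(W-c)}{8m|\mathcal E|}\ge\frac{A+\lambda_1(c)+\lambda_2(W-c)}{8Z}. \tag{7}$$

The procedure $\mathrm{Test}_Q$ obtains $c$ from $\mathrm{Draw}$. It runs $\mathrm{Recover}_Q(c)$ on the first half and $\mathrm{Recover}_Q(W-c)$ on the second. It succeeds if they return $x_1,x_2$ with $\phi_1(x_1)+\phi_2(x_2)=W$ over the integers, and it then outputs $(x_1,x_2)$.

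Step 4 of the trial runs and measures
$$\mathrm{Amp}_{Q/(256Z)}(\mathrm{Test}_Q) \tag{8}$$
for every power of two $Q$ with $A\le Q\le2Z$.

**Lemma 8.** *If the classical choices are good, Step 4 finds a solution with probability at least $1/4$.*

*Proof.* Put
$$L=\max\{A,\ \lambda_1(c^*),\ \lambda_2(W-c^*)\}.$$
Every load is at most $m|\mathcal E|$, so $L\le Z$. Thus the power of two $Q$ with $L\le Q<2L$ is tried.

By Eq. (7), $\mathrm{Draw}$ returns $c^*$ with probability at least $L/(8Z)\ge Q/(16Z)$. Given this outcome, Lemma 7 applies to both halves. The two recoveries use separate registers, so both succeed with probability at least $1/16$.

By Eq. (5), the recovered vectors have the same integer sums as $x_1^*$ and $x_2^*$, so they pass the final check. Therefore $\mathrm{Test}_Q$ succeeds with probability at least $Q/(256Z)$, and Lemma 4 applies. ∎

## IV. COMPLEXITY ANALYSIS

*Proof of Theorem 1.* For each half, the classical steps list and sort $2^kB$ corrections, fill $O^*(B)$ dynamic-programming cells, and draw and sort $m=O^*(d^N/B)$ vectors. By Eq. (2), they need $O^*(T)$ time and memory.

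For each $Q$, the circuit in Eq. (8) costs
$$O^*\!\left(\sqrt{Z/Q}\cdot\sqrt Q\right)=O^*(\sqrt Z)=O^*(T).$$
There are polynomially many values of $Q$, so a trial costs $O^*(T)$.

Amplifications are nested to depth three, and the iterations of each amplification reuse the same registers. The number of qubits is therefore polynomial. No quantum step writes to the arrays.

On a solvable instance, Lemmas 6 and 8 show that a trial succeeds with probability at least $1/(12800\Lambda^4)$. Running $O(\Lambda^4)$ independent trials raises this to $5/6$. The classical random choices, including the primes, are made by rejection sampling in expected polynomial time each. Stopping at six times the bound on the total expected time gives a worst-case time bound and leaves success probability at least $2/3$. Every output has passed an exact check.

It remains to bound $T$. For large $N$, the integer $j=\lceil\alpha N\rceil$ is at most $N/2$, and $\binom Nj\ge2^{Nh(\alpha)}/(N+1)$. Because Eq. (1) is strict,
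$$2^jB_j^2\ge\frac{2^{N(2h(\alpha)+\alpha+2\alpha\log(d-1))}}{(N+1)^2}\ge d^N$$
for all large $N$. Hence $k\le\lceil\alpha N\rceil$, and
$$T=\sqrt{2^kd^N}=O\!\left(2^{(\log d+\alpha)n/4}\right).\qquad∎$$

## V. APPLICATION TO 0/1-KNAPSACK AND EQUAL SUBSET-SUM

In 0/1-knapsack, the weights $w_i$, values $v_i$ and capacity $W$ are nonnegative integers. We maximize $v\cdot x$ over $x\in\{0,1\}^n$ subject to $w\cdot x\le W$. Maximum subset-sum is the case $w=v$. A strict capacity constraint, as in Ref. [4], is handled by replacing $W$ with $W-1$.

Nederlof, van Leeuwen and van der Zwaan [19] showed that knapsack reduces to subset-sum with the same number of items. We include a version of their reduction for completeness.

**Lemma 9.** *Let $0\le w_i,W<2^b$. One can construct $n(b+1)$ linear equations in polynomial time such that $x\in\{0,1\}^n$ satisfies $w\cdot x\le W$ if and only if it satisfies at least one of them.*

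*Proof.* Define
$$\sigma_j(x)=\lfloor W/2^j\rfloor-\sum_i\lfloor w_i/2^j\rfloor x_i .$$
Then $\sigma_0=W-w\cdot x$ and $\sigma_b=0$, and
$$2\sigma_{j+1}-n\le\sigma_j\le2\sigma_{j+1}+1.$$
Take the equations $\sigma_0=g$ for $0\le g<n$, together with $\sigma_j=g$ for $0\le j<b$ and $n\le g<2n$.

If $\sigma_{j+1}\ge n$, then $\sigma_j\ge n$. Hence each equation implies $\sigma_0\ge0$.

Conversely, if $0\le\sigma_0<n$, an equation of the first kind holds. If $\sigma_0\ge n$, take the largest $j\le b$ with $\sigma_j\ge n$. Then $j<b$ and $\sigma_{j+1}\le n-1$. So $\sigma_j\le2n-1$, and an equation of the second kind holds. ∎

For a threshold $0\le Y\le\sum_iv_i$, the condition $v\cdot x\ge Y$ is equivalent to $v\cdot(\mathbf1-x)\le\sum_iv_i-Y$. Lemma 9 converts it into another list of linear equations in $x$. Take one equation from each list, and write them as $f(x)=0$ and $f'(x)=0$. Together they are equivalent to
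$$f(x)+Rf'(x)=0,$$
where $R$ is an integer of polynomial length exceeding $|f|$ on $\{0,1\}^n$. This is a subset-sum instance with $n$ items. Binary search over $Y$ thus finds an optimal knapsack solution with polynomially many calls to Theorem 1 for $d=2$. Each call is repeated enough times to keep the total error below $1/3$.

Equal subset-sum asks for a nonzero $y\in\{-1,0,1\}^n$ with $v\cdot y=0$. After negating $y$ if necessary, some coordinate $y_i$ equals 1. For each possible $i$, the substitution $x_j=y_j+1$ gives
$$\sum_{j\ne i}v_jx_j=\sum_{j\ne i}v_j-v_i,\qquad x_j\in\{0,1,2\}.$$
So $n$ calls to Theorem 1 for $d=3$ suffice.

## VI. NUMERICAL EXPONENTS AND AN EXAMPLE

*Proof of Corollary 2.* For $d=2$, take $\alpha=0.095$. Then
$$h(\alpha)>0.095\cdot3.3959+0.905\cdot0.1440>0.4529,$$
so $2h(\alpha)+\alpha>1.0008$ and Eq. (1) holds. The exponent is $1.095/4=0.27375$.

For $d=3$, take $\alpha=0.14$. Then
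$$h(\alpha)>0.14\cdot2.836+0.86\cdot0.2175>0.584,$$
so $2h(\alpha)+3\alpha>1.588>\log3$. The exponent is $(\log3+0.14)/4<0.4313$. The reductions of Section V complete the proof. ∎

We illustrate one table by hand, omitting the polynomial factors in its size. Let the first half have items $(4,4,5,9)$, and let $x^*=1101$, whose sum is 17. Here $k=1$, $B=4$ and $|\mathcal E|=8$.

* The neighbors of $x^*$ are $0101$, $1001$, $1111$ and $1100$, with sums $13,13,22,8$.
* For $K=2$, we have $D=\{-4,4\}$ and $p=3$. Suppose $r=1$ and the stored vectors are $1000$, $0101$ and $1110$, with sums $4,13,13$. Take $P$ large enough that no sums wrap around.
* For $c=17$, the only correction value to try is $\delta=4$. Its block pairs $0101$ and $1110$ with the corrections $1000$ and $0100$.
* The four candidates are $1101$, $0201$, $2110$ and $1210$. Only the first is binary, and it is $x^*$.

The three invalid candidates make the block more expensive to search. They also make its residue more likely to be drawn, since four of the 24 pairs available to $\mathrm{Draw}$ for this half give $c=17$.

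## VII. CONCLUSION

We have shown that subset-sum, maximum subset-sum and 0/1-knapsack can be solved on every input in quantum time $O^*(2^{0.27375n})$. This lowers the previous exponent $2/7$ and replaces a large quantum memory with read-only classical tables. The same algorithm gives the exponent $0.4313$ for equal subset-sum.

For subset-sum, a search over the partial sums would cost $O^*(2^{n/4})$ if each test took polynomial time. The remaining factor $2^{k/2}$ comes from the signs of the corrections. We leave open whether this factor can be removed.
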